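\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}^{k-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}
\let\e\varepsilon

\title{A joint continuum limit for the Lyapunov functional\\ of the graph Ohta--Kawasaki MBO scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Gennip proved that, on a fixed graph, the Lyapunov functional of the Ohta--Kawasaki Merriman--Bence--Osher (MBO) scheme $\Gamma$-converges to the graph Ohta--Kawasaki functional as the time step vanishes. For such small time steps, however, the scheme does not move.

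We let the graph and the time step vary together, on geometric graphs over a closed manifold with any length scale asymptotically above the connectivity scale. We obtain three results: (1) whenever the diffusion length tends to zero, the Lyapunov functionals are equi-coercive and $\Gamma$-converge to a continuum Ohta--Kawasaki functional with an explicit surface tension, also with several phases and with mass constraints; (2) for the standard MBO scheme this settles the joint limit left open by Laux and Lelmi, and determines exactly when it agrees with their iterated limit; (3) a time step which does not vanish changes the effective strength of the nonlocal term by an explicit factor.
\end{abstract}

\section{Introduction}

The subject of this paper is the behaviour, on large graphs, of the problem
\[
\min_u\, J_\tau(u),\qquad J_\tau(u)=\ip{1-u}{e^{-\tau(\Delta+\gamma\Delta^\dagger)}u}.
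\]
The unknown $u$ is a $[0,1]$-valued node function of given mass, $\Delta$ is a graph Laplacian, and $\Delta^\dagger$ is its pseudoinverse. Precise definitions follow in Section~\ref{sec:setup}. Van Gennip \cite{vG} introduced $J_\tau$ as the Lyapunov functional of an MBO scheme \cite{MBO} for the graph version of the Ohta--Kawasaki model \cite{OK}. For $\gamma=0$ it is the thresholding energy of Esedo\=glu and Otto \cite{EO}, brought to graphs in \cite{vGGOB}.

The $\Gamma$-convergence theorem of \cite[Section 5.4]{vG} says that, on a fixed graph, $J_\tau/\tau$ converges to the graph Ohta--Kawasaki functional as $\tau\to0$; see \cite{BvG} for a related result on semi-discrete schemes. It gives no uniformity in the graph. Moreover, as observed in \cite{vG}, the scheme is pinned when $\tau$ is small. One would therefore like to know what $J_\tau$ approximates when the graph is large and $\tau$ is not small.

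The closest earlier work concerns $\gamma=0$ and graphs built, at a length scale $\e_n$, on $n$ random points in dimension $k$. Garc\'ia Trillos and Slep\v cev \cite{GTS} found the continuum limit of the graph total variation, which is formally the case $\tau=0$. Laux and Lelmi \cite{LL1} treated the multiphase thresholding energy on a closed manifold. Assuming $n\e_n^{k+2}/\log n\to\infty$, they first let $n\to\infty$ with the macroscopic time step $\e_n^2\tau$ fixed, and afterwards let that time step vanish. They leave the joint limit open, and identify a monotonicity property of the graph energy as the missing ingredient. Laux and Ullrich \cite{LU} extended the fixed-time convergence of the heat flow to the optimal range of $\e_n$, and Kr\"amer and Laux \cite{KL} studied the large data limit with volume constraints. A joint limit for the two-phase \emph{dynamics} is proven in \cite{LL2}, for macroscopic time steps larger than a negative power of $\log n$.

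We prove the joint $\Gamma$-limit under the scaling conditions
\[
\e_n\to0,\qquad \frac{n\e_n^k}{\log n}\to\infty,\qquad \e_n^2\tau_n\to0
\]
(Theorems~\ref{thm:gamma}, \ref{thm:coercive}, and~\ref{thm:mass}). There is no lower bound on $\tau_n$, which may tend to zero, to a positive number, or to infinity. The last condition is necessary, and the second is optimal up to replacing $\infty$ by a constant (Remark~\ref{rem:sharp}). We include the Ohta--Kawasaki term, all the Laplacians considered in \cite{vG}, several phases, and mass constraints.

We do not use monotonicity or pointwise heat kernel estimates. Instead we approximate $1-e^{-\lambda}$, with small \emph{relative} error on $(0,\infty)$, by linear combinations of the functions $t\lambda/(1+t\lambda)$. The corresponding quadratic forms are minimum values of variational problems. Hence a comparison of Dirichlet energies yields a comparison of heat contents which is uniform in $\tau$.

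Section~\ref{sec:setup} fixes the setting and defines the limit functional. In Section~\ref{sec:compare} we prove the comparison just described and use it to reduce the problem to translation invariant functionals on $\R^k$. Section~\ref{sec:nonlocal} deals with the nonlocal term. The main theorems and their consequences are in Section~\ref{sec:gamma}, and Section~\ref{sec:future} lists open questions. The appendices prove two auxiliary facts which are known in similar settings.

\section{Setup}\label{sec:setup}

We make the following assumptions throughout.
\begin{itemize}
\item[(A1)] $\Omega$ is a compact, connected, smooth submanifold of a Euclidean space, without boundary and of dimension $k\geq2$. Its volume measure is $dx$, and $\rho:\Omega\to(0,\infty)$ is a continuous probability density.
\item[(A2)] $\eta:[0,\infty)\to[0,\infty)$ is nonincreasing, $\int_{\R^k}\eta(|z|)\,dz=1$, and $\int_{\R^k}\eta(|z|)|z|^2\,dz<\infty$.
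\item[(A3)] $0<\e_n\to0$. For each $n$ we have points $x_1,\dots,x_n\in\Omega$ and a Borel partition $U_1,\dots,U_n$ of $\Omega$, all depending on $n$, such that
\[
\max_i\Big|n\int_{U_i}\rho\,dx-1\Big|\to0,\qquad h_n:=\max_i\sup_{x\in U_i}|x-x_i|=o(\e_n).
\]
\end{itemize}
Here $|x-y|$ is the ambient distance, and $B(x,\varrho):=\{y\in\Omega:|x-y|\leq\varrho\}$. Assumption (A3) forces $nh_n^k$ to stay away from zero, so $n\e_n^k\to\infty$. Our arguments are deterministic. They apply to random graphs by the next lemma, which is proven in Appendix~\ref{app:random}.

\begin{lemma}\label{lem:random}
If $x_1,x_2,\dots$ are independent samples from $\rho\,dx$, $\e_n\to0$, and $n\e_n^k/\log n\to\infty$, then almost surely there are partitions for which (A3) holds.
\end{lemma}

The graph $G_n$ has nodes $1,\dots,n$, weights $\omega_{ij}:=(n\e_n^k)^{-1}\eta(|x_i-x_j|/\e_n)$ for $i\neq j$, $\omega_{ii}:=0$, and degrees $d_i:=\sum_j\omega_{ij}$. It is connected for large $n$ (Lemma~\ref{lem:Hminus}), and we only consider such $n$. Fix $r\in[0,1]$. On the space $\mathcal V_n$ of real node functions we set
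\[
\ip uv_n:=\frac1n\sum_id_i^ru_iv_i,\qquad (\Delta u)_i:=d_i^{-r}\sum_j\omega_{ij}(u_i-u_j),\qquad L:=\Delta+\gamma\Delta^\dagger .
\]
The mass of $u$ is $\mathcal M_n(u):=\ip u1_n$ and its average is $\mathcal A_n(u):=\mathcal M_n(u)/\mathcal M_n(1)$. Up to the factor $1/n$ these are the definitions of \cite{vG}. For $\{0,1\}$-valued $u$ the graph Ohta--Kawasaki functional is\footnote{The definition in \cite{vG} has the coefficient $\gamma/2$, whereas the spectral formula and the $\Gamma$-convergence proof there use $\ip u{Lu}$. The latter is the limit of $J_\tau/\tau$, so we adopt it.}
\begin{equation}\label{eq:F0}
F_0^\gamma(u):=\ip u{Lu}_n=\frac1{2n}\sum_{i,j}\omega_{ij}|u_i-u_j|+\gamma\ip u{\Delta^\dagger u}_n .
\end{equation}

We allow $P\geq2$ phases. Let $(\sigma_{ab})$ be a metric on $\{1,\dots,P\}$ and write $\sigma(p,p'):=\sum_{a,b}\sigma_{ab}p_ap'_b$. Let $\K_n$ and $\K$ consist of the node functions and the measurable functions on $\Omega$, respectively, with values in the simplex $\{p\in[0,1]^P:\sum_ap_a=1\}$. Such a function $u=(u^1,\dots,u^P)$ is \emph{binary} if its values are vertices $e_a$ of the simplex. Given $\tau_n>0$ and $\gamma=\gamma_n\geq0$, define on $\K_n$
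\[
J_n(u):=\frac12\sum_{a,b}\sigma_{ab}\ip{u^a}{e^{-\tau_nL}u^b}_n,\qquad
J^0_n(u):=\frac12\sum_{a,b}\sigma_{ab}\ip{u^a}{e^{-\tau_n\Delta}u^b}_n .
\]
In the \emph{two-phase case} $P=2$, $\sigma_{12}=1$, we identify $u$ with $u^1$, and $J_n$ is the functional $J_{\tau_n}$ of the introduction.

For a node function $u$, let $\bar u$ be the function on $\Omega$ which equals $u_i$ on $U_i$. For $u_n\in\K_n$ and $u\in\K$, we write $u_n\to u$ if $\bar u_n\to u$ in $L^1(\Omega)$. This is the form which the $TL^1$ convergence of \cite{GTS} takes under (A3).

To describe the surface tension, let
\[
c_1:=\frac12\int_{\R^k}\eta(|z|)|z_1|\,dz,\qquad c_2:=\frac12\int_{\R^k}\eta(|z|)z_1^2\,dz,\qquad g(\xi):=\int_{\R^k}\eta(|z|)(1-\cos\xi\cdot z)\,dz .
\]
The function $g$ is radial and continuous, with $0<g(\xi)<c_2|\xi|^2$ for $\xi\neq0$. Also $g(\xi)/|\xi|^2\to c_2$ at zero and $g\to1$ at infinity. Thus
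\begin{equation}\label{eq:g}
g(\xi)\asymp\min(1,|\xi|^2),
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. Let $Z_t$ be the compound Poisson process in $\R^k$ with rate one and jump density $\eta(|z|)$, so that $\EE e^{i\xi\cdot Z_t}=e^{-tg(\xi)}$. We define
\[
\theta(t):=\tfrac12\EE|Z_t\cdot e_1| .
\]

\begin{lemma}\label{lem:theta}
For $t>0$,
\begin{equation}\label{eq:theta}
\theta(t)=\frac1\pi\int_0^\infty\frac{1-e^{-tg(se_1)}}{s^2}\,ds,\qquad 0<\theta(t)<\min\big(c_1t,\sqrt{c_2t/\pi}\big).
\end{equation}
Moreover $\theta$ is continuous, $\theta(t)/t\to c_1$ as $t\to0$, and $\theta(t)/\sqrt t\to\sqrt{c_2/\pi}$ as $t\to\infty$.
\end{lemma}
\begin{proof}
The identity $|y|=\frac2\pi\int_0^\infty(1-\cos sy)s^{-2}ds$ gives the formula for $\theta$, and also $c_1=\frac1\pi\int_0^\infty g(se_1)s^{-2}ds$. The upper bounds follow from $1-e^{-y}<y$ for $y>0$, from $g(se_1)<c_2s^2$, and from $\int_0^\infty(1-e^{-cs^2})s^{-2}ds=\sqrt{\pi c}$. Continuity and the limits follow by dominated convergence, after substituting $s/\sqrt t$ for $s$ in the case $t\to\infty$.
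\end{proof}

The energy scale and the diffusion length are
\[
s_n:=\e_n\theta(\tau_n),\qquad \ell_n:=\e_n\max(1,\sqrt{\tau_n}).
\]
Our last standing assumption concerns the parameters.
\begin{itemize}
\item[(A4)] $\e_n^2\tau_n\to0$, $\ \tau_n\to\tau_*\in[0,\infty]$, and $\displaystyle\beta_n:=\frac{\gamma_n\tau_n}{c_2\e_n^3\theta(\tau_n)}\to\beta\in[0,\infty)$.
\end{itemize}
By Lemma~\ref{lem:theta},
\begin{equation}\label{eq:scales}
\ell_n\to0,\qquad s_n\asymp\ell_n\min(1,\tau_n),\qquad \e_n^2\tau_n\asymp\ell_ns_n .
\end{equation}
For $p>0$ define
\[
W(p):=\lim_{n\to\infty}p^{1+r}\frac{\theta(\tau_np^{1-r})}{\theta(\tau_n)}=
\begin{cases}
p^2,&\text{if }\tau_*=0,\\
p^{1+r}\theta(\tau_*p^{1-r})/\theta(\tau_*),&\text{if }0<\tau_*<\infty,\\
p^{(3+r)/2},&\text{if }\tau_*=\infty.
\end{cases}
\]
For $f\in L^2(\Omega)$, with average $\mathcal A(f)$ with respect to $\rho^{1+r}dx$, let
\[
\|f\|_{-1}^2:=\sup_{v\in H^1(\Omega)}\Big(2\int_\Omega(f-\mathcal A(f))v\rho^{1+r}dx-\mathcal D(v)\Big),\qquad\mathcal D(v):=\int_\Omega|\nabla v|^2\rho^2dx,
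\]
and let $\ip\cdot\cdot_{-1}$ be the associated bilinear form. If $\rho\equiv1$, then $\|f\|_{-1}$ is the usual $H^{-1}$ norm of $f-\mathcal A(f)$.

Let $\mathcal B$ be the set of binary $u\in\K$ of bounded variation. For $u\in\mathcal B$ write $\Omega_a:=\{u^a=1\}$ and $\Sigma_{ab}:=\partial^*\Omega_a\cap\partial^*\Omega_b$. By the structure theorem for Caccioppoli partitions \cite[Section 4.4]{AFP}, the sets $\Sigma_{ab}$, $a<b$, are disjoint up to $\HH$-null sets, and
\begin{equation}\label{eq:structure}
\Big|D\sum_ay_au^a\Big|=\sum_{a<b}|y_a-y_b|\,\HH|_{\Sigma_{ab}}\qquad\text{for all }y\in\R^P.
\end{equation}

\begin{definition}
The limit functional is $\mathcal F_{\tau_*,\beta}:=\mathcal P+\beta\mathcal N$ on $\mathcal B$ and $\mathcal F_{\tau_*,\beta}:=+\infty$ on $\K\setminus\mathcal B$, where
\[
\mathcal P(u):=\sum_{a<b}\sigma_{ab}\int_{\Sigma_{ab}}W(\rho)\,d\HH,\qquad\mathcal N(u):=-\frac12\sum_{a,b}\sigma_{ab}\ip{u^a}{u^b}_{-1}.
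\]
\end{definition}
In the two-phase case this is the weighted Ohta--Kawasaki functional $\int_\Omega W(\rho)\,d|Du|+\beta\|u\|_{-1}^2$.

\section{Comparing heat contents}\label{sec:compare}

\subsection{An abstract comparison}

For a bounded, self-adjoint, positive semidefinite operator $A$ on a real Hilbert space, write
\[
Q^A_\tau(u):=\ip u{(1-e^{-\tau A})u}.
\]
The function $1-e^{-\lambda}$ is not operator monotone, so inequalities between operators do not pass directly to these forms. The following lemma is a substitute. Its proof uses retracts and the quadratic $K$-functional, both familiar from interpolation theory \cite{BL}.

\begin{lemma}[Comparison of heat contents]\label{lem:transfer}
For each $\zeta>0$ there are $\delta\in(0,1]$ and $C>0$ with the following property. Let $A$ and $B$ be operators as above on spaces $H$ and $H'$, and let $b\geq0$. Let $E:H\to H'$ and $R:H'\to H$ be linear maps such that $RE=\mathrm{Id}$ and, for all $u\in H$ and $w\in H'$,
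\begin{align*}
\|Eu\|^2&\leq(1+\delta)\|u\|^2,&\ip{Eu}{BEu}&\leq(1+\delta)\ip u{Au}+b\|u\|^2,\\
\|Rw\|^2&\leq(1+\delta)\|w\|^2,&\ip{Rw}{ARw}&\leq(1+\delta)\ip w{Bw}+b\|w\|^2.
\end{align*}
Then, for all $\tau>0$ and $u\in H$,
\[
|Q^A_\tau(u)-Q^B_\tau(Eu)|\leq\zeta Q^A_\tau(u)+C\tau b\|u\|^2 .
\]
\end{lemma}
\begin{proof}
Let $q(\lambda):=\lambda/(1+\lambda)$. For $t>0$,
\[
K^A_t(u):=\min_{v\in H}\big(\|u-v\|^2+t\ip v{Av}\big)=\ip u{q(tA)u},
\]
and the minimizer $v=(1+tA)^{-1}u$ satisfies $\|v\|\leq\|u\|$. Using $Ev$ as a competitor gives
\[
K^B_t(Eu)\leq(1+\delta)K^A_t(u)+tb\|u\|^2.
\]
Applying $R$ to the minimizer for $K^B_t(Eu)$, and using $REu=u$, gives $K^A_t(u)\leq(1+\delta)K^B_t(Eu)+2tb\|u\|^2$. Hence
\begin{equation}\label{eq:K}
|K^A_t(u)-K^B_t(Eu)|\leq\delta K^A_t(u)+2tb\|u\|^2 .
\end{equation}

We claim that the functions $q(t\lambda)/q(\lambda)$, $t>0$, span a dense subspace of $C([0,\infty])$. In the variable $y=1/(1+\lambda)\in[0,1]$ they read $1/(1-sy)$, with $s=1-1/t$. Expanding in powers of $s$ for $|s|<1$ shows that a finite signed measure which annihilates them has vanishing moments. It is therefore zero, and the claim follows from the Hahn--Banach theorem.

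Since $(1-e^{-\lambda})/q(\lambda)$ extends continuously to $[0,\infty]$, there are finitely many $y_j\in\R$ and $t_j>0$, depending only on $\zeta$, with
\[
\Big|1-e^{-\lambda}-\sum_jy_jq(t_j\lambda)\Big|\leq\frac\zeta6q(\lambda)\qquad\text{for all }\lambda\geq0 .
\]
By the spectral theorem,
\[
|Q^A_\tau(u)-Q^B_\tau(Eu)|\leq\frac\zeta6\big(K^A_\tau(u)+K^B_\tau(Eu)\big)+\sum_j|y_j|\,|K^A_{t_j\tau}(u)-K^B_{t_j\tau}(Eu)| .
\]
We have $q(t\lambda)\leq\max(1,t)q(\lambda)\leq\max(1,t)(1-e^{-\lambda})$. So, by \eqref{eq:K}, the right hand side is at most
\[
\Big(\frac\zeta2+\delta\sum_j|y_j|\max(1,t_j)\Big)Q^A_\tau(u)+C\tau b\|u\|^2 .
\]
It remains to choose $\delta$ small.
\end{proof}

\subsection{Freezing the coefficients}\label{sec:freeze}

We now construct maps $E$ and $R$ for the graph Laplacian. Pairs of interpolation and discretization maps are used in a similar way in \cite{BIK} to compare eigenvalues.

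For each small $\delta>0$, fix a finite cover of $\Omega$ by open sets $O_\alpha$, with smooth charts $\varphi_\alpha$ onto balls in $\R^k$ and values $\rho_\alpha\in\rho(O_\alpha)$, such that, for all $x,y\in O_\alpha$,
\[
|\varphi_\alpha(x)-\varphi_\alpha(y)|\leq|x-y|\leq(1+\delta)|\varphi_\alpha(x)-\varphi_\alpha(y)|,\qquad|\rho(x)/\rho_\alpha-1|\leq\delta .
\]
Orthogonal projections onto tangent planes provide such charts. They distort volumes, areas, and lengths of gradients by factors $1+O(\delta)$. Fix nonnegative $\psi_\alpha\in C_c^\infty(O_\alpha)$ with $\sum_\alpha\psi_\alpha^2=1$, and write $\psi:=(\psi_\alpha)_\alpha$. We identify $O_\alpha$ with its image, and extend functions with compact support in $O_\alpha$ by zero, to $\Omega$ or to $\R^k$ as needed.

We write $o_\delta(1)$ for a quantity whose absolute value is bounded by a function of $\delta$ alone that vanishes as $\delta\to0$. Constants $C_\delta$ may depend on the cover. Estimates are asserted for all $n$ beyond a threshold, which may depend on $\delta$ but not on the functions being estimated.

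For $x\in U_i$ and $y\in U_j$ define
\[
\rho_n(x):=\frac{\rho(x)}{n\int_{U_i}\rho},\qquad m_n(x):=d_i^r\rho_n(x),\qquad\kappa_n(x,y):=\e_n^{-k}\eta\Big(\frac{|x_i-x_j|}{\e_n}\Big)\rho_n(x)\rho_n(y).
\]
By (A3), $\rho_n\to\rho$ uniformly. For $f\in L^2(\Omega)$ let
\[
D_n(f):=\frac12\iint_{\Omega\times\Omega}\kappa_n(x,y)(f(x)-f(y))^2dx\,dy,\qquad(\Pi_nf)_i:=n\int_{U_i}f\rho_n\,dx .
\]
Then $\Pi_n\bar u=u$. Direct computation and Jensen's inequality give
\begin{equation}\label{eq:jensen}
\ip uv_n=\int_\Omega\bar u\bar vm_n,\quad\ip u{\Delta u}_n=D_n(\bar u),\quad\|\Pi_nf\|_n^2\leq\int_\Omega f^2m_n,\quad\ip{\Pi_nf}{\Delta\Pi_nf}_n\leq D_n(f).
\end{equation}
The flat counterpart of $D_n$ is, for $w\in L^2(\R^k)$ with unitary Fourier transform $\hat w$,
\[
D_n^\flat(w):=\frac12\int_{\R^k}\eta(|z|)\|w(\cdot+\e_nz)-w\|_{L^2}^2dz=\int_{\R^k}g(\e_n\xi)|\hat w(\xi)|^2d\xi .
\]

\begin{lemma}\label{lem:kernel}
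There is a bounded function $\iota$, with $\iota(N)\to0$ as $N\to\infty$, such that
\begin{equation}\label{eq:tail}
\sup_{x\in\Omega}\int_{|x-y|\geq N\e_n}\kappa_n(x,y)|x-y|^2dy\leq\iota(N)\e_n^2\qquad\text{for all }N\geq0 .
\end{equation}
Furthermore $m_n\to\rho^{1+r}$ uniformly. Finally, if a compact set $S_\alpha\subset O_\alpha$ is fixed along with the cover, then, for all $f\in L^2$ which vanish outside $S_\alpha$,
\begin{equation}\label{eq:local}
|D_n(f)-\rho_\alpha^2D_n^\flat(f)|\leq o_\delta(1)D_n^\flat(f)+C_\delta\e_n^2\|f\|_{L^2}^2 .
\end{equation}
\end{lemma}
\begin{proof}
For large $n$ we have $\kappa_n(x,y)\leq C\e_n^{-k}\eta((|x-y|/\e_n-1)_+)$, and balls of radius $\varrho$ have volume at most $C\varrho^k$. So the ball $|x-y|<\e_n$ contributes at most $C\e_n^2$ to the integral in \eqref{eq:tail}. The shell $2^j\leq|x-y|/\e_n<2^{j+1}$ contributes at most $C\e_n^22^{j(k+2)}\eta(2^j-1)$. These bounds are summable over $j\geq0$ by (A2), which proves \eqref{eq:tail}.

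Let $\eta^+_\delta(z):=\eta((|z|-\delta)_+)$ and $\eta^-_\delta(z):=\eta((1+\delta)|z|+\delta)$, so that $\eta_\delta^-\leq\eta(|\cdot|)\leq\eta_\delta^+$. A monotone function is continuous almost everywhere, so dominated convergence gives
\begin{equation}\label{eq:etapm}
\int_{\R^k}(\eta^+_\delta-\eta^-_\delta)(1+|z|^2)\,dz=o_\delta(1).
\end{equation}
For large $n$ we have $2h_n\leq\delta\e_n$. Thus, for $x,y\in O_\alpha$ and $z=(\varphi_\alpha(y)-\varphi_\alpha(x))/\e_n$,
\begin{equation}\label{eq:sandwich}
(1-C\delta)\rho_\alpha^2\eta^-_\delta(z)\leq\e_n^k\kappa_n(x,y)\leq(1+C\delta)\rho_\alpha^2\eta^+_\delta(z).
\end{equation}
The same holds when the Jacobians of the chart are included in $\kappa_n$.

Each $x\in\Omega$ lies in some $\supp\psi_\alpha$. By \eqref{eq:tail}, \eqref{eq:etapm}, and \eqref{eq:sandwich}, we get $\int\kappa_n(x,y)\,dy=\rho(x)^2+o_\delta(1)$ for large $n$, uniformly in $x$. For $x\in U_i$ this integral equals $\rho_n(x)(d_i+\eta(0)/(n\e_n^k))$. As $\delta$ is arbitrary, $\max_i|d_i-\rho(x_i)|\to0$, and so $m_n\to\rho^{1+r}$ uniformly.

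In \eqref{eq:local}, pairs $(x,y)\notin O_\alpha\times O_\alpha$ contribute at most $C_\delta\e_n^2\|f\|_{L^2}^2$ to either form, by \eqref{eq:tail} and (A2). By \eqref{eq:sandwich}, the contributions of the remaining pairs differ by at most
\[
C\int_{\R^k}(\eta^+_\delta-\eta^-_\delta+\delta\eta^+_\delta)(z)\,\|f(\cdot+\e_nz)-f\|_{L^2}^2dz .
\]
By \eqref{eq:g}, $1-\cos\xi\cdot z\leq C(1+|z|^2)g(\xi)$, hence $\|f(\cdot+\e_nz)-f\|_{L^2}^2\leq C(1+|z|^2)D_n^\flat(f)$. Now \eqref{eq:local} follows from \eqref{eq:etapm}.
\end{proof}

Let $H':=\bigoplus_\alpha L^2(\R^k;\rho_\alpha^{1+r}dx)$. We define $B_n:H'\to H'$, $E_n:\mathcal V_n\to H'$, and $R_n:H'\to\mathcal V_n$ by
\[
(B_nw)_\alpha:=\rho_\alpha^{1-r}\int_{\R^k}\eta(|z|)\big(w_\alpha-w_\alpha(\cdot+\e_nz)\big)dz,\qquad E_nu:=(\psi_\alpha\bar u)_\alpha,\qquad R_nw:=\Pi_n\sum_\alpha\psi_\alpha w_\alpha .
\]
Then $R_nE_n=\mathrm{Id}$ and $\ip w{B_nw}=\sum_\alpha\rho_\alpha^2D_n^\flat(w_\alpha)$. We abbreviate $Q_n:=Q^\Delta_{\tau_n}$.

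\begin{lemma}\label{lem:Q}
For all $u\in\mathcal V_n$,
\[
|Q_n(u)-Q^{B_n}_{\tau_n}(E_nu)|\leq o_\delta(1)Q_n(u)+C_\delta\ell_ns_n\|u\|_n^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:scales} it suffices to verify the four inequalities of Lemma~\ref{lem:transfer}, with $o_\delta(1)$ in place of $\delta$ and $b=C_\delta\e_n^2$. The two norm inequalities follow from \eqref{eq:jensen}, $|\psi|=1$, and the convergence of $m_n$.

For the energy of $E_nu$ we use the IMS localization identity
\[
\sum_\alpha\big(\psi_\alpha(x)f(x)-\psi_\alpha(y)f(y)\big)^2=(f(x)-f(y))^2+f(x)f(y)|\psi(x)-\psi(y)|^2 .
\]
As $\psi$ is Lipschitz, \eqref{eq:tail} gives $\sum_\alpha D_n(\psi_\alpha\bar u)\leq D_n(\bar u)+C_\delta\e_n^2\|u\|_n^2$. Now apply \eqref{eq:local} to each $\psi_\alpha\bar u$.

For the energy of $R_nw$, fix $\tilde\psi_\alpha\in C_c^\infty(O_\alpha;[0,1])$ equal to one on $\supp\psi_\alpha$. Let $v_\alpha:=\tilde\psi_\alpha w_\alpha$ and $f:=\psi\cdot v$, so that $R_nw=\Pi_nf$. We have
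\[
|f(x)-f(y)|\leq|v(x)-v(y)|+|\psi(x)-\psi(y)|\,|v(y)| .
\]
Young's inequality and \eqref{eq:tail} give $D_n(f)\leq(1+\delta)\sum_\alpha D_n(v_\alpha)+C_\delta\e_n^2\|w\|^2$. In the same way, $D_n^\flat(v_\alpha)\leq(1+\delta)D_n^\flat(w_\alpha)+C_\delta\e_n^2\|w\|^2$. We conclude by \eqref{eq:local}, applied to $v_\alpha$, and \eqref{eq:jensen}.
\end{proof}

Set $t_n^\alpha:=\tau_n\rho_\alpha^{1-r}$ and $Y_n^\alpha:=\e_nZ_{t_n^\alpha}$, so that $(e^{-\tau_nB_n}w)_\alpha=\EE\,w_\alpha(\cdot+Y^\alpha_n)$. For $f\in\K$ let
\[
I_n^\alpha(f):=\frac1{2\e_n\theta(t_n^\alpha)}\EE\int_{\R^k}\psi_\alpha(x)\psi_\alpha(x+Y_n^\alpha)\,\sigma\big(f(x),f(x+Y_n^\alpha)\big)dx,\qquad W_n^\alpha:=\rho_\alpha^{1+r}\frac{\theta(t_n^\alpha)}{\theta(\tau_n)} .
\]
Note that $W_n^\alpha\to W(\rho_\alpha)$.

\begin{corol}\label{cor:model}
For all $u\in\K_n$,
\begin{gather}
\sum_a\big(\ip{u^a}{1-u^a}_n+Q_n(u^a)\big)\leq CJ_n^0(u),\label{eq:apriori}\\
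\Big|\frac{J_n^0(u)}{s_n}-\sum_\alpha W_n^\alpha I_n^\alpha(\bar u)\Big|\leq o_\delta(1)\frac{J_n^0(u)}{s_n}+C_\delta\ell_n .\label{eq:model}
\end{gather}
\end{corol}
\begin{proof}
The left hand side of \eqref{eq:apriori} equals $\sum_{a\neq b}\ip{u^a}{e^{-\tau_n\Delta}u^b}_n$. Each term is nonnegative, because $e^{-\tau_n\Delta}$ preserves nonnegativity. Since $\sigma_{ab}>0$ for $a\neq b$, \eqref{eq:apriori} follows.

Denoting bilinear forms by the same symbols as their quadratic forms, we have
\begin{align}
J_n^0(u)&=\frac12\sum_{a\neq b}\sigma_{ab}\big(\ip{u^a}{u^b}_n-Q_n(u^a,u^b)\big),\label{eq:split}\\
s_n\sum_\alpha W_n^\alpha I_n^\alpha(\bar u)&=\frac12\sum_{a\neq b}\sigma_{ab}\big(\ip{E_nu^a}{E_nu^b}-Q^{B_n}_{\tau_n}(E_nu^a,E_nu^b)\big).\notag
\end{align}
As $u^au^b\geq0$, we have $\ip{E_nu^a}{E_nu^b}=(1+o_\delta(1))\ip{u^a}{u^b}_n$. Polarization and Lemma~\ref{lem:Q}, applied to $u^a\pm u^b$, show that the two $Q$-terms differ by at most $o_\delta(1)(Q_n(u^a)+Q_n(u^b))+C_\delta\ell_ns_n$. Now use \eqref{eq:apriori}.
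\end{proof}

\subsection{Translation invariant functionals}

In this subsection we work in one chart and drop the index $\alpha$. The law of $Y_n$ is rotation invariant. Together with \eqref{eq:scales} this gives
\begin{equation}\label{eq:moments}
\EE|Y_n\cdot p|=2\e_n\theta(t_n)|p|\quad(p\in\R^k),\qquad\EE|Y_n|^2=2kc_2\e_n^2t_n\leq C\ell_n\e_n\theta(t_n).
\end{equation}
For $f\in L^1(O)$ and open $U\subset O$ let
\[
\mu_n(f;U):=\frac1{2\e_n\theta(t_n)}\EE\int_U\psi(x)\psi(x+Y_n)|f(x+Y_n)-f(x)|\,dx .
\]
The next lemma is a weighted form of results of D\'avila \cite{Dav} and Ponce \cite{Pon}, and we follow the mollification argument of the latter. See \cite{GS} for recent developments.

\begin{lemma}\label{lem:flat}
Let $f\in BV(O)$ be bounded.
\begin{enumerate}
\item If the functions $f_n$ are uniformly bounded and $f_n\to f$ in $L^1(O)$, then $\liminf_n\mu_n(f_n;U)\geq\int_U\psi^2d|Df|$ for all open $U\subset O$.
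\item We have $\mu_n(f;O)\leq\int_O(\psi^2+C_\delta\ell_n)\,d|Df|$. In particular, $\mu_n(f;O)\to\int_O\psi^2d|Df|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be open with compact closure in $U\cap\{\psi>0\}$. Let a superscript $\lambda$ denote mollification at a small scale $\lambda$. For $x\in S$ and $|y|,|z|\leq\lambda$ we have $\psi(x)^2\leq(1+C_S\lambda)\psi(x-z)\psi(x-z+y)$. By Jensen's inequality,
\[
(1+C_S\lambda)\mu_n(f_n;U)\geq\frac1{2\e_n\theta(t_n)}\EE\int_S\psi(x)^2\,1_{\{|Y_n|\leq\lambda\}}|f_n^\lambda(x+Y_n)-f_n^\lambda(x)|\,dx .
\]
For $x\in S$ and all $y\in\R^k$,
\[
1_{\{|y|\leq\lambda\}}|f_n^\lambda(x+y)-f_n^\lambda(x)|\geq|y\cdot\nabla f_n^\lambda(x)|-C_\lambda|y|^2 .
\]
Indeed, for $|y|\leq\lambda$ this is Taylor's theorem, and for $|y|>\lambda$ the right hand side is negative if $C_\lambda$ is large. By \eqref{eq:moments} we obtain $(1+C_S\lambda)\liminf_n\mu_n(f_n;U)\geq\int_S\psi^2|\nabla f^\lambda|$. Let $\lambda\to0$, use lower semicontinuity of the weighted total variation, and let $S$ exhaust $U\cap\{\psi>0\}$. This proves the first statement.

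For the second, assume first that $f$ is smooth. If $x,x+y\in O$, then $|f(x+y)-f(x)|\leq\int_0^1|y\cdot\nabla f(x+sy)|\,ds$, since $O$ is convex. Moreover $\psi(x)\psi(x+y)\leq\psi(x+sy)^2+C_\delta|y|$. Hence
\[
\int_O\psi(x)\psi(x+y)|f(x+y)-f(x)|\,dx\leq\int_O(\psi^2+C_\delta|y|)\,|y\cdot\nabla f|\,dx .
\]
Put $y=Y_n$ and use \eqref{eq:moments}. The inequality extends to $BV(O)$ by strict approximation. The limit follows by combining it with the first statement.
\end{proof}

\section{The nonlocal term}\label{sec:nonlocal}

Let $\mathcal D_n(v):=\ip v{\Delta v}_n/(c_2\e_n^2)$. Convergence of these Dirichlet energies is well known in closely related settings \cite{GTS2,BIK,CGT}. Appendix~\ref{app:dirichlet} proves the following version under our assumptions.

\begin{lemma}\label{lem:dirichlet}
If $\|v_n\|_n$ and $\mathcal D_n(v_n)$ are bounded along a subsequence, then along a further subsequence $\bar v_n\to v$ in $L^2(\Omega)$, with $v\in H^1(\Omega)$ and $\mathcal D(v)\leq\liminf\mathcal D_n(v_n)$. If $v\in C^\infty(\Omega)$, then $\overline{\Pi_nv}\to v$ uniformly and $\limsup\mathcal D_n(\Pi_nv)\leq\mathcal D(v)$.
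\end{lemma}

\begin{lemma}\label{lem:Hminus}
There is a $c>0$ such that, for large $n$, $G_n$ is connected and all nonzero eigenvalues of $\Delta$ are at least $c\e_n^2$. If $\bar f_n\to f$ in $L^2(\Omega)$, then $c_2\e_n^2\ip{f_n}{\Delta^\dagger f_n}_n\to\|f\|_{-1}^2$.
\end{lemma}
\begin{proof}
If the first claim fails, then along a subsequence there are $v_n$ with zero mass, $\|v_n\|_n=1$, and $\mathcal D_n(v_n)\to0$. Lemma~\ref{lem:dirichlet} yields a nonzero limit $v$ with $\mathcal A(v)=0$ and $\mathcal D(v)=0$. This is impossible, as $\Omega$ is connected.

For the second claim, note that
\[
c_2\e_n^2\ip{f_n}{\Delta^\dagger f_n}_n=\max_{v\in\mathcal V_n}\big(2\ip{f_n-\mathcal A_n(f_n)}v_n-\mathcal D_n(v)\big).
\]
Testing with $\Pi_nv$ for smooth $v$ shows that the lower limit is at least $\|f\|_{-1}^2$. By the first claim, the maximizers $v_n=c_2\e_n^2\Delta^\dagger f_n$ have bounded norms. Their energies $\mathcal D_n(v_n)=\ip{f_n}{v_n}_n$ are then bounded too, so the first part of Lemma~\ref{lem:dirichlet} shows that the upper limit is at most $\|f\|_{-1}^2$.
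\end{proof}

\begin{corol}\label{cor:nonlocal}
We have $|J_n-J_n^0|\leq Cs_n$ on $\K_n$. If $u_n\to u$, then $(J_n(u_n)-J_n^0(u_n))/s_n\to\beta\mathcal N(u)$.
\end{corol}
\begin{proof}
The operator $e^{-\tau_n\Delta}-e^{-\tau_nL}$ vanishes on constants. On an eigenfunction of $\Delta$ with eigenvalue $\lambda>0$ it acts as multiplication by $e^{-\tau_n\lambda}(1-e^{-y})$, where
\[
y:=\tau_n\gamma_n/\lambda=s_n\beta_nc_2\e_n^2/\lambda\leq Cs_n .
\]
We have $|e^{-\tau_n\lambda}(1-e^{-y})-y|\leq y^2/2+\tau_n\lambda y\leq Cs_n(s_n+\e_n^2\tau_n)$. Hence
\[
s_n^{-1}(e^{-\tau_n\Delta}-e^{-\tau_nL})-\beta_nc_2\e_n^2\Delta^\dagger\to0
\]
in operator norm. Both statements now follow from Lemma~\ref{lem:Hminus} and polarization.
\end{proof}

\section{$\Gamma$-convergence in the joint limit}\label{sec:gamma}

\subsection{$\Gamma$-convergence and equi-coercivity}

\begin{lemma}\label{lem:compact}
If $u_n\in\K_n$ and $J_n^0(u_n)\leq Cs_n$ along a subsequence, then a further subsequence converges to some $u\in\mathcal B$.
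\end{lemma}
\begin{proof}
Fix a small $\delta$, on which constants may now depend. Fix $a$ and $\alpha$, and let $f:=\bar u_n^a$, $w:=\psi_\alpha f$, and $v:=\psi_\alpha^2f$. By \eqref{eq:apriori} and Lemma~\ref{lem:Q},
\begin{equation}\label{eq:bounds}
\int_\Omega f(1-f)\,dx\leq Cs_n,\qquad\int_{\R^k}\big(1-e^{-t_n^\alpha g(\e_n\xi)}\big)|\hat w|^2d\xi\leq Cs_n .
\end{equation}
By \eqref{eq:g}, the multiplier in the second integral is at least a constant times
\[
\min(1,\tau_n,\tau_n\e_n^2|\xi|^2)=\min(1,\tau_n)\min(1,\ell_n^2|\xi|^2).
\]
So \eqref{eq:scales} and Plancherel's theorem give $\|w(\cdot+y)-w\|_{L^2}^2\leq C\ell_n$ for $|y|\leq\ell_n$.

Let a prime denote evaluation at $x+y$ instead of $x$. Since $0\leq f\leq1$,
\begin{align*}
v-v'&=\psi_\alpha\psi_\alpha'(f-f')+(\psi_\alpha-\psi_\alpha')(w+w'),\\
|f-f'|&\leq(f-f')^2+f(1-f)+f'(1-f'),\\
\psi_\alpha\psi_\alpha'(f-f')^2&=(w-w')^2-(\psi_\alpha-\psi_\alpha')(wf-w'f').
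\end{align*}
It follows that $\|v(\cdot+y)-v\|_{L^1}\leq C\ell_n$ for $|y|\leq\ell_n$. Dividing a general translation into steps of length at most $\ell_n$, we find
\[
\|v(\cdot+y)-v\|_{L^1}\leq C(|y|+\ell_n)\qquad\text{for all }y\in\R^k .
\]
As $\ell_n\to0$, the Kolmogorov--Riesz theorem gives a subsequence of the functions $v$ which converges in $L^1$. The limit satisfies the same bound without $\ell_n$, so it has bounded variation. Since $\bar u_n^a=\sum_\alpha\psi_\alpha^2\bar u_n^a$, a subsequence of $u_n$ converges to a function $u\in\K$ of bounded variation. It is binary by \eqref{eq:bounds}.
\end{proof}

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
Assume (A1)--(A4) and let $u\in\K$.
\begin{itemize}
\item[(LB)] If $u_n\in\K_n$ and $u_n\to u$, then $\displaystyle\mathcal F_{\tau_*,\beta}(u)\leq\liminf_{n\to\infty}\frac{J_n(u_n)}{\e_n\theta(\tau_n)}$.
\item[(UB)] There are $u_n\in\K_n$ with $u_n\to u$ and $\displaystyle\limsup_{n\to\infty}\frac{J_n(u_n)}{\e_n\theta(\tau_n)}\leq\mathcal F_{\tau_*,\beta}(u)$. If $u\in\mathcal B$, they can be chosen binary.
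\end{itemize}
\end{theorem}
\begin{proof}
If $u\notin\mathcal B$, then (LB) follows from Corollary~\ref{cor:nonlocal} and Lemma~\ref{lem:compact}, and (UB) holds with $u_n=\Pi_nu$. So let $u\in\mathcal B$. By Corollary~\ref{cor:nonlocal} it suffices to prove both bounds for $J_n^0/s_n$ and $\mathcal P$. Computing in the chart $\varphi_\alpha$, set
\[
I^\alpha(u):=\sum_{a<b}\sigma_{ab}\int_{\Sigma_{ab}}\psi_\alpha^2\,d\HH .
\]
Since $W$ is continuous and positive,
\begin{equation}\label{eq:glue}
\sum_\alpha W(\rho_\alpha)I^\alpha(u)=(1+o_\delta(1))\mathcal P(u).
\end{equation}

To prove (LB) we use distances to the pure phases, an idea of Baldo \cite{Bal}. Let $f_n^a:=\sum_b\sigma_{ab}\bar u_n^b$ and $f^a:=\sum_b\sigma_{ab}u^b$. By the triangle inequality for $\sigma$,
\[
|f_n^a(x)-f_n^a(y)|=\Big|\sum_{b,b'}(\sigma_{ab}-\sigma_{ab'})\bar u_n^b(x)\bar u_n^{b'}(y)\Big|\leq\sigma(\bar u_n(x),\bar u_n(y)).
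\]
If $V_1,\dots,V_P\subset O_\alpha$ are disjoint open sets, Lemma~\ref{lem:flat} and \eqref{eq:structure} therefore give
\[
\liminf_nI_n^\alpha(\bar u_n)\geq\sum_a\int_{V_a}\psi_\alpha^2\,d|Df^a|\geq\sum_{a<b}\sigma_{ab}\int_{\Sigma_{ab}\cap V_a}\psi_\alpha^2\,d\HH .
\]
The sets $O_\alpha\cap\bigcup_{b>a}\Sigma_{ab}$ are essentially disjoint. Approximate them from within by disjoint compact sets, and let the $V_a$ be disjoint neighbourhoods of these. This shows that $\liminf_nI_n^\alpha(\bar u_n)\geq I^\alpha(u)$. By \eqref{eq:model} and \eqref{eq:glue}, $\liminf_nJ_n^0(u_n)/s_n\geq(1-o_\delta(1))\mathcal P(u)$. Now let $\delta\to0$.

To prove (UB), assign to node $i$ a phase $a$ for which $\Omega_a\cap B(x_i,h_n)$ has the largest volume. This defines a binary $u_n$, independent of $\delta$. If $\bar u_n(x)\neq u(x)$, then $u\neq u(x)$ on a subset of $B(x,2h_n)$ of volume at least $ch_n^k$. By the translation estimate for $BV$ functions, applied in charts,
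\begin{equation}\label{eq:L1}
\|\bar u_n-u\|_{L^1}\leq Ch_n^{-k}\iint_{|x-y|\leq2h_n}|u(x)-u(y)|\,dx\,dy\leq Ch_n|Du|(\Omega).
\end{equation}
For binary functions the integrand of $I_n^\alpha$ vanishes when $Y_n^\alpha=0$. The complementary event has probability at most $\min(1,t_n^\alpha)$. Hence, by \eqref{eq:scales}, for all binary $f,\tilde f\in\K$,
\begin{equation}\label{eq:lipschitz}
|I_n^\alpha(f)-I_n^\alpha(\tilde f)|\leq C\ell_n^{-1}\|f-\tilde f\|_{L^1}.
\end{equation}
As $h_n=o(\ell_n)$, we deduce $I_n^\alpha(\bar u_n)-I_n^\alpha(u)\to0$. Next we reduce to scalar functions, as in \cite{EO}. Writing $[f]:=|f(x)-f(y)|$, we have
\[
\sigma(u(x),u(y))=\frac12\sum_{a<b}\sigma_{ab}\big([u^a]+[u^b]-[u^a+u^b]\big).
\]
So Lemma~\ref{lem:flat} and \eqref{eq:structure} give $I_n^\alpha(u)\to I^\alpha(u)$. By \eqref{eq:model} and \eqref{eq:glue}, $\limsup_nJ_n^0(u_n)/s_n\leq(1+o_\delta(1))\mathcal P(u)$. Again let $\delta\to0$.
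\end{proof}

\begin{theorem}[Equi-coercivity]\label{thm:coercive}
Assume (A1)--(A4). If $u_n\in\K_n$ and $J_n(u_n)/s_n$ is bounded above, then every subsequence has a further subsequence which converges to an element of $\mathcal B$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:nonlocal}, $J_n^0(u_n)\leq Cs_n$, so Lemma~\ref{lem:compact} applies.
\end{proof}

\begin{remark}\label{rem:sharp}
The condition $\e_n^2\tau_n\to0$ is necessary. Otherwise $s_n$ is bounded below along a subsequence. In the two-phase case the constant function $\frac12$, for which $J_n=\frac14$, then violates both (LB) and Theorem~\ref{thm:coercive}.

As for $\e_n$, consider uniform samples on a flat torus and a compactly supported $\eta$. If $n\e_n^k\leq c\log n$ with $c$ small, then $G_n$ is disconnected with probability tending to one \cite{Pen}, and the graph $H^{-1}$ norm of \cite{vG} is not defined.
\end{remark}

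\subsection{Mass constraints}

Let $M_n\in[0,\infty)^P$ satisfy $\sum_aM_n^a=\mathcal M_n(1)$ and $M_n\to M\in(0,\infty)^P$. Define
\[
\K_{n,M_n}:=\{u\in\K_n:\forall a\ \ \mathcal M_n(u^a)=M_n^a\},\qquad\K_M:=\Big\{u\in\K:\forall a\ \int_\Omega u^a\rho^{1+r}dx=M^a\Big\}.
\]
When $r>0$, few binary functions may have exactly the prescribed masses. As in the mass conserving scheme of \cite{vG}, we then need a bounded number of nodes with fractional values. The second alternative below makes their cost negligible. It holds automatically if $\tau_*>0$, because $n\e_n\to\infty$.

\begin{theorem}[$\Gamma$-convergence with mass constraints]\label{thm:mass}
Assume (A1)--(A4). Assume also that either $r=0$ and $nM_n\in\N^P$, or $ns_n\to\infty$. Then (LB), (UB), and Theorem~\ref{thm:coercive} hold with $\K_{n,M_n}$ and $\K_M$ in place of $\K_n$ and $\K$. For $u\in\mathcal B\cap\K_M$ the recovery sequence is binary in the first case, and binary outside at most $P-1$ nodes in the second. Moreover,
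\[
\min_{\K_{n,M_n}}\frac{J_n}{\e_n\theta(\tau_n)}\to\min_{\K_M}\mathcal F_{\tau_*,\beta},
\]
and every sequence of minimizers has a subsequence which converges to a minimizer of $\mathcal F_{\tau_*,\beta}$ on $\K_M$.
\end{theorem}
\begin{proof}
Since $m_n\to\rho^{1+r}$ uniformly, masses converge along convergent sequences. Thus (LB) and equi-coercivity are inherited.

For (UB), let $u\in\K_M$ and let $u_n$ be the sequence constructed in Theorem~\ref{thm:gamma}. Its mass errors tend to zero. If $u\notin\mathcal B$, any correction which moves a vanishing amount of mass between the phases will do. So let $u\in\mathcal B$.

We first record an estimate for indicator functions. In the two-phase case $J_n^0(\chi_S)=Q_n(\chi_S)$ for every node set $S$. Use \eqref{eq:model} with one small fixed $\delta$, then \eqref{eq:lipschitz} and the second part of Lemma~\ref{lem:flat}. For all node sets $S$ and all $F\subset\Omega$ of finite perimeter, this gives
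\begin{equation}\label{eq:sets}
Q_n(\chi_S)\leq Cs_n\big(\Per(F)+\ell_n^{-1}\|\bar\chi_S-\chi_F\|_{L^1}+\ell_n\big).
\end{equation}

For each $a<P$ we correct the mass of phase $a$ by one transfer between phases $a$ and $P$. The mass of phase $P$ is then correct as well. Choose distinct points $p_{bb'}$, one for each ordered pair of different phases, with $p_{bb'}$ in the support of $u^b\,dx$. To transfer mass from $b$ to $b'$, relabel the nodes of phase $b$ in order of increasing distance from $p=p_{bb'}$. Stop when the required mass has been moved, relabelling the last node fractionally if necessary.

Every fixed ball around $p$ contains a mass of phase $b$ which stays bounded away from zero. So the procedure ends at a distance $\varrho_n\to0$, and for large $n$ different transfers involve different nodes. Let $S_n$ be the set of fully relabelled nodes and $F_n:=\Omega_b\cap B(p,\varrho_n)$. Outside the shell $\big||x-p|-\varrho_n\big|\leq h_n$ we have $\bar\chi_{S_n}=\bar u_n^b\chi_{B(p,\varrho_n)}$. With \eqref{eq:L1} this gives $\|\bar\chi_{S_n}-\chi_{F_n}\|_{L^1}=O(h_n)$. Since $k\geq2$,
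\[
\Per(F_n)\leq|Du^b|(B(p,\varrho_n))+C\varrho_n^{k-1}\to0 .
\]
By \eqref{eq:sets}, $Q_n(\chi_{S_n})=o(s_n)$.

Let $\tilde u_n$ be the binary function obtained from $u_n$ by all the full relabellings. Then $Q_n(\tilde u_n^a-u_n^a)=o(s_n)$, while $Q_n(u_n^a)=O(s_n)$ by \eqref{eq:apriori}. For binary functions only the $Q_n$-terms remain in \eqref{eq:split}. Hence $J_n^0(\tilde u_n)=J_n^0(u_n)+o(s_n)$ by the Cauchy--Schwarz inequality.

If $r=0$ and $nM_n\in\N^P$, no fractional node occurs. Otherwise there are at most $P-1$ of them. They change $J_n^0$ by $O(1/n)=o(s_n)$, because the degrees are bounded and $e^{-\tau_n\Delta}$ is self-adjoint and preserves $[0,1]$-valued functions. The corrected sequence still converges to $u$, so Corollary~\ref{cor:nonlocal} completes the proof of (UB).

Finally, $\mathcal B\cap\K_M\neq\emptyset$, as one sees by cutting $\Omega$ along level sets of a Morse function. The statements about minimizers thus follow from (LB), (UB), and equi-coercivity in the usual way.
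\end{proof}

\subsection{Consequences for the choice of $\tau$ and $\gamma$}

Laux and Lelmi \cite{LL1} take $r=1$ and $\gamma=0$. For a macroscopic time step $T$ their energy is
\[
\mathcal E_n^T(u):=\frac1{\sqrt T}\sum_{a,b}\sigma_{ab}\ip{u^a}{e^{-T\e_n^{-2}\Delta}u^b}_n .
\]
Their iterated limit, first $n\to\infty$ and then $T\to0$, is $2\sqrt{c_2/\pi}\,\mathcal F_{0,0}$ \cite[Theorems 1 and 3]{LL1}.

\begin{corol}\label{cor:LL}
Assume (A1)--(A3) and $r=1$. Let $0<T_n\to0$ and $T_n/\e_n^2\to\tau_*\in[0,\infty]$.
\begin{enumerate}
\item If $\tau_*=\infty$, the functionals $\mathcal E_n^{T_n}$ are equi-coercive and $\Gamma$-converge to $2\sqrt{c_2/\pi}\,\mathcal F_{0,0}$.
\item If $0<\tau_*<\infty$, the same holds with the strictly smaller factor $2\theta(\tau_*)/\sqrt{\tau_*}$.
\item If $\tau_*=0$, every $u\in\mathcal B$ is the limit of a sequence with $\mathcal E_n^{T_n}(u_n)\to0$.
\end{enumerate}
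In particular, the joint and iterated limits agree if and only if $T_n/\e_n^2\to\infty$.
\end{corol}
\begin{proof}
With $\tau_n=T_n/\e_n^2$ we have $\mathcal E_n^{T_n}=2\theta(\tau_n)\tau_n^{-1/2}J_n^0/s_n$. For $r=1$ we have $W(p)=p^2$, whatever $\tau_*$ is. Apply Lemma~\ref{lem:theta} and Theorems~\ref{thm:gamma} and~\ref{thm:coercive}.
\end{proof}

We end by comparing $J_n$ with the functional \eqref{eq:F0} which the scheme is meant to minimize.

\begin{corol}\label{cor:gammaeff}
Assume (A1)--(A3), consider the two-phase case, and let $\gamma^\circ_n\geq0$ satisfy $\gamma^\circ_n/(c_1c_2\e_n^3)\to\beta^\circ\in(0,\infty)$.
\begin{enumerate}
\item On binary functions, the functionals $F_0^{\gamma_n^\circ}/(c_1\e_n)$ are equi-coercive and $\Gamma$-converge to $\mathcal F_{0,\beta^\circ}$.
\item Let $r=1$ or $\rho\equiv1$, and let $\e_n^2\tau_n\to0$ and $\tau_n\to\tau_*\in[0,\infty]$. With the choice
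\[
\gamma_n=\frac{\theta(\tau_n)}{c_1\tau_n}\,\gamma_n^\circ,
\]
the functionals $J_n/s_n$ have the same $\Gamma$-limit $\mathcal F_{0,\beta^\circ}$. If instead $\gamma_n=\gamma_n^\circ$ and $0<\tau_*<\infty$, their $\Gamma$-limit is $\mathcal F_{0,\beta}$ with $\beta=\beta^\circ c_1\tau_*/\theta(\tau_*)>\beta^\circ$.
\end{enumerate}
\end{corol}
\begin{proof}
For fixed $n$, $\gamma=\gamma_n^\circ$, and binary $u$, we have
\[
\frac{J_\tau(u)}{\theta(\tau)}=\frac{\ip u{(1-e^{-\tau L})u}_n}{\theta(\tau)}\to\frac{F_0^\gamma(u)}{c_1}\qquad\text{as }\tau\to0.
\]
There are finitely many binary functions. So we can choose $\tau_n\leq1/n$ such that $|J_n/s_n-F_0^{\gamma_n^\circ}/(c_1\e_n)|\leq1/n$ on all of them. Then $\beta_n\to\beta^\circ$. Since elements of $\mathcal B$ have binary recovery sequences, Theorems~\ref{thm:gamma} and~\ref{thm:coercive} give the first statement. In the setting of the second, $W(\rho)=\rho^2$ for every $\tau_*$, and the claims follow by computing $\beta_n$.
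\end{proof}

\section{Discussion and future work}\label{sec:future}

We have identified the large graph limit of the Ohta--Kawasaki MBO Lyapunov functional for all time steps with vanishing diffusion length. The time step enters the limit through the single function $\theta$. It rescales the nonlocal term and, when $r<1$, it moves the density weight of the perimeter from $\rho^2$ at $\tau_*=0$ to $\rho^{(3+r)/2}$ at $\tau_*=\infty$.

Our results concern energies and their global minimizers. They do not show that the MBO iterates find such minimizers, or that the dynamics converge. We also do not treat graphs with a bounded number of neighbours per node, such as the lattices in the experiments of \cite{vG}. Lemma~\ref{lem:transfer} makes no reference to geometry, so it may be useful there in combination with homogenization results for the Dirichlet energy.

\appendix

\section{Random samples}\label{app:random}

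Partitions with approximately equal masses are used for the same purpose in \cite{CGT}.

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Choose $\varrho_n=o(\e_n)$ with $n\varrho_n^k/\log n\to\infty$. The Voronoi cells of a maximal $\varrho_n$-separated subset of $\Omega$ have diameter at most $2\varrho_n$. Each cell $V$ has probability $p_V:=\int_V\rho\,dx\geq c\varrho_n^k$, so for large $n$ there are at most $n$ cells. Let $N_V$ be the number of the points $x_1,\dots,x_n$ in $V$. For $t\in(0,1)$, Chernoff's bound gives
\[
\mathbb P\Big(\max_V\Big|\frac{N_V}{np_V}-1\Big|>t\Big)\leq2n\exp(-ct^2n\varrho_n^k/3),
\]
which is summable in $n$. By the Borel--Cantelli lemma, the maximum tends to zero almost surely. Divide each $V$ into $N_V$ Borel sets of equal probability, and assign one to each sample in $V$. These sets satisfy (A3), with $h_n\leq2\varrho_n$.
\end{proof}

\section{The Dirichlet energies}\label{app:dirichlet}

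\begin{proof}[Proof of Lemma~\ref{lem:dirichlet}]
We use the notation of Section~\ref{sec:freeze}. By \eqref{eq:g} and the energy estimate for $E_n$ in the proof of Lemma~\ref{lem:Q}, the functions $w_n=\psi_\alpha\bar v_n$ satisfy
\[
\int_{\R^k}\min(\e_n^{-2},|\xi|^2)|\hat w_n|^2d\xi\leq C_\delta .
\]
They are bounded in $L^2$ and have a common compact support. Hence they are precompact in $L^2$, and their limits lie in $H^1$ by Fatou's lemma. Thus $\bar v_n\to v\in H^1(\Omega)$ along a subsequence.

By \eqref{eq:sandwich}, for fixed $N$ and large $n$,
\[
\mathcal D_n(v_n)\geq\frac{1-C\delta}{2c_2}\sum_\alpha\rho_\alpha^2\int_{|z|\leq N}\eta_\delta^-(z)\int_{\R^k}\psi_\alpha(x)^2\Big|\frac{\bar v_n(x+\e_nz)-\bar v_n(x)}{\e_n}\Big|^2dx\,dz .
\]
For each $z$ the difference quotients converge to $z\cdot\nabla v$ in distributions. So the lower limit of the inner integral is at least $\int\psi_\alpha^2|z\cdot\nabla v|^2$. Apply Fatou's lemma in $z$, let $N\to\infty$, and use \eqref{eq:etapm}. This gives $\liminf\mathcal D_n(v_n)\geq(1-o_\delta(1))\mathcal D(v)$, and we let $\delta\to0$.

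Now let $v$ be smooth. Then $\|\overline{\Pi_nv}-v\|_\infty\leq Ch_n$, and $\mathcal D_n(\Pi_nv)\leq D_n(v)/(c_2\e_n^2)$ by \eqref{eq:jensen}. By \eqref{eq:tail}, pairs with $|x-y|\geq N\e_n$ contribute at most $C\iota(N)$ to this upper bound. For the other pairs we insert $\sum_\alpha\psi_\alpha(x)^2=1$ and use \eqref{eq:sandwich} and Taylor's theorem. We find
\[
\limsup_n\mathcal D_n(\Pi_nv)\leq\frac{1+C\delta}{2c_2}\sum_\alpha\rho_\alpha^2\iint\eta_\delta^+(z)\psi_\alpha^2|z\cdot\nabla v|^2dx\,dz+C\iota(N)=(1+o_\delta(1))\mathcal D(v)+C\iota(N).
\]
Let $N\to\infty$ and $\delta\to0$.
\end{proof}

\end{document}
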